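# A SHORT PROOF OF THE MINIMAX RATE FOR ESTIMATING THE HURST PARAMETER FROM DISCRETE NOISY DATA

Claude

*Autonomous unpublished manuscript*

Gloter and Hoffmann showed that $n^{-1/(4H+2)}$ is the optimal rate for recovering the Hurst parameter $H$ from $n$ noisy samples of a fractional Brownian motion. We give a short, elementary proof. The lower bound follows from a trigonometric expansion whose basis does not depend on $H$, together with two Hellinger estimates. The upper bound, for the original estimator, follows from a single moment inequality.

The optimality of the rate is obtained under the original hypotheses. The upper bound on its own needs an orthogonality condition on the noise that is missing from its original statement. We show by an example that the statement is false without it.

## 1. Introduction

**1.1. Motivation.** The theorem of Gloter and Hoffmann [4] is the prototype for results on estimating the regularity of a hidden process, notably in stochastic volatility [2, 10]. Its proof is long. The lower bound uses a fractional wavelet basis that varies with $H$, a transformation of the probability space and trace asymptotics for Toeplitz matrices, and part of it is deferred to a separate document. The aim of this paper is to show that none of these tools is needed.

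**1.2. Statistical model.** Let $X=(X_t)_{0\le t\le1}$ be a continuous centered Gaussian process with $X_0=0$ and
$$\mathbb E[(X_t-X_s)^2]=\sigma^2\kappa(H)|t-s|^{2H}.$$
The normalization $\kappa$ may be any fixed positive $\mathcal C^1$ function on $(0,1)$; in [4] it is $\pi/(H\Gamma(2H)\sin\pi H)$. The data are
$$Y_i^n=X_{i/n}+a(X_{i/n})\,\xi_i^n,\qquad i=0,\dots,n,\tag{1}$$
where the $\xi_i^n$ are noise variables. The parameters $H,\sigma$ and the function $a$ are unknown.

**1.3. Results.** Theorems 1 and 2 state that
$$v_n(H)=n^{-1/(4H+2)}$$
is the minimax rate for $H$. Theorem 3 is the accompanying lower bound for $\sigma$. The theorems are numbered as in [4], and no result of that paper is used in the proofs. Beyond elementary analysis and probability, we rely only on Burkholder's inequality and basic properties of the Hellinger distance.

## 2. Main results

**2.1. Methodology.** Write $\mathbb P^n_{H,\sigma}$ for the underlying probability, with $(H,\sigma)$ ranging over
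$$\mathcal D=[H_-,H_+]\times[\sigma_-,\sigma_+]\subset(\tfrac12,1)\times(0,\infty).\tag{2}$$
An estimator $\widehat H_n$ *achieves* the rate $v_n$ over $\mathcal D$ if
$$\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{\mathcal D}\mathbb P^n_{H,\sigma}\big[|\widehat H_n-H|\ge Mv_n\big]=0.$$
We call $v_n$ a *lower rate* over $\mathcal D$ if, for some $c>0$,
$$\liminf_{n\to\infty}\inf_{\widehat H}\sup_{\mathcal D}\mathbb P^n_{H,\sigma}\big[|\widehat H-H|\ge cv_n\big]>0,$$
where $\widehat H$ runs over all measurable functions of the data. Lower rates for $\sigma$ are defined in the same way.

We usually drop the indices $n,H,\sigma$, and write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$. Constants $C$ depend only on $\mathcal D$, $\kappa$, the wavelet of Section 3 and the bounds in the assumptions below.

**2.2. The strategy of proof.** Signal and noise have the same size near the frequency $m=n^{1/(2H+1)}$, and $v_n(H)=m^{-1/2}$.

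For the upper bound, we compare each empirical wavelet energy directly with a deterministic geometric sequence. One union bound then controls both the selected level and the error made at that level.

For the lower bound, we write $X=\sum_k s_kZ_k\phi_k$, with independent standard Gaussian variables $Z_k$ and functions $\phi_k$ that do not depend on $(H,\sigma)$. Changing $H$ by $\varepsilon$ then only rescales independent coordinates. We let the statistician see the coordinates $|k|\le m$ without noise, and we let the noise hide the change in the others. For a suitable change in $\sigma$, each part contributes $O(m\varepsilon^2)$ to the squared Hellinger distance.

**2.3. Statement of the results.**

**Assumption A.** (i) The function $a$ is $\mathcal C^1$, and $a$ and $a'$ are bounded.

(ii) There is a filtration $(\mathcal F^n_t)$ to which $X$ is adapted.

(iii) Each $\xi^n_i$ is $\mathcal F^n_{(i+1)/n}$-measurable, with
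$$\mathbb E[\xi_i^n\mid\mathcal F^n_{i/n}]=0,\qquad\mathbb E[(\xi_i^n)^2\mid\mathcal F^n_{i/n}]=1,$$
and $\mathbb E[(\xi^n_i)^4]$ is bounded uniformly in $i$, $n$ and $(H,\sigma)\in\mathcal D$.

**Theorem 1.** *Suppose that Assumption A holds and that*
$$\mathbb E[\xi_i^n\xi_l^n\mid X]=0\qquad\text{for }i\ne l.\tag{3}$$
*Then the estimator of* [4], *defined by* (5)–(6) *below, achieves the rate $v_n(H)$ over every region* (2).

**Assumption B.** (i) $\inf_x a(x)>0$.

(ii) Given $X$, the $\xi_i^n$ are independent with densities $\exp(-U_{i,n})$, where the $U_{i,n}$ are fixed $\mathcal C^1$ functions such that
$$\sup_{i,n}\mathbb E\big[U_{i,n}'(\xi_i^n)^2\,(1+|\xi_i^n|^2)\big]<\infty.\tag{4}$$

**Theorem 2.** *Under Assumptions A and B, $v_n(H)$ is a lower rate for $H$ over every region* (2) *with nonempty interior.*

**Theorem 3.** *Under Assumptions A and B, $v_n(H)\log n$ is a lower rate for $\sigma$ over every region* (2) *with nonempty interior.*

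Under Assumptions A and B the noise is uncorrelated and independent of $X$, so (3) holds automatically. Hence $v_n(H)$ is optimal under A and B with no further condition, which is the main conclusion of [4].

**2.4. Discussion.**

*2.4.1. About Theorem 1.* Given Assumption A, condition (3) holds for any noise independent of $X$, and also whenever $X$ is $\mathcal F_0^n$-measurable. It is not stated in [4]. However, Assumption A lets $\xi_i^n$ be correlated with the future of $X$, and then the bound on the cross term $r^{(5)}_{j,n}$ in [4, Section 4.3] can fail. No other proof or estimator can repair this.

**Proposition 1.** *Suppose that $\mathcal D$ has nonempty interior and $H_-<3/4$. There is a model satisfying Assumption A, with $a\equiv1$ and Gaussian noise, in which no estimator achieves $v_n(H)$ over $\mathcal D$.*

The estimator and the splitting of its error into signal, noise and discretization terms are those of [4], where the choice of level follows Gayraud and Tribouley [3]. Our argument dispenses with the pathwise analysis of the true energy levels, the lemma locating the selected level, and the separate study of bias and variance.

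*2.4.2. About Theorems 2 and 3.* Assumption B is weaker than in [4], which also requires decay of the densities and Lipschitz second derivatives of the $U_{i,n}$. The nonempty interior in Theorem 3 is implicit in [4], whose proof starts from an interior point.

We take from [4] the pair of alternatives and the idea of changing the measure at low frequencies while comparing paths at high frequencies. That method was developed further by Rosenbaum [10], Szymanski [11] and Chong et al. [2]; the last two papers also treat $H<1/2$. The simplification here comes from carrying out the idea in coordinates that are independent under both alternatives.

*2.4.3. The series expansion.* An expansion of the form we use was found by Iglói [6] for $H>1/2$; see also Picard [9]. Our coefficients are those of Ndaoud [8]. We include the short derivation because we need their dependence on $H$.

*2.4.4. The Gaussian case.* For additive Gaussian noise the likelihood is explicit, and Szymanski and Takabatake [12] prove local asymptotic normality. Chigansky and Kleptsyna [1] do so for a related continuous-time model. This finer analysis yields sharp constants, which we do not obtain, but it does not cover the non-Gaussian, signal-dependent noise in (1).

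**2.5. Organization of the paper.** Section 3 recalls the estimator, and Sections 4 and 5 prove Theorem 1. Section 6 proves Theorems 2 and 3 and can be read on its own. Section 7 contains the example behind Proposition 1, which plays no part in the proofs of the theorems.

## 3. Construction of the estimator

Fix a wavelet $\psi$ supported in $[0,S]$, with $S\ge2$ an integer, such that $\int\psi^2=1$ and $\int\psi(t)\,dt=\int t\psi(t)\,dt=0$. Put $\psi_{j,k}(t)=2^{j/2}\psi(2^jt-k)$ and
$$\underline J=\lfloor\log_2(S-1)\rfloor+2,\qquad J_n=\lfloor\tfrac12\log_2n\rfloor.$$
For $\underline J\le j\le J_n+1$ and $0\le k<2^{j-1}$, the function $\psi_{j,k}$ is supported in $[0,1]$. Let
$$w_{j,k,i}=\int_{i/n}^{(i+1)/n}\psi_{j,k}(t)\,dt.$$
Write $\operatorname{var}(y)=p^{-1}\sum y_i^2-(p^{-1}\sum y_i)^2$ for the empirical variance of $p$ numbers. Let $\widehat a^2_{j,k}$ be the empirical variance of the first $p=\lfloor\sqrt n\rfloor$ observations made strictly after time $k2^{-j}$. The empirical energy at level $j$ is
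$$\widehat Q_j=\sum_{k=0}^{2^{j-1}-1}\Big\{\Big(\sum_iw_{j,k,i}Y_i\Big)^2-\widehat a^2_{j,k}\sum_iw_{j,k,i}^2\Big\},\tag{5}$$
and the estimator is
$$\widehat H_n=-\frac12\log_2\frac{\widehat Q_{J+1}}{\widehat Q_J},\qquad J=\max\{j:\underline J\le j\le J_n,\ \widehat Q_j\ge2^j/n\}.\tag{6}$$
Its value when the set is empty or the ratio is not positive is immaterial. For $n$ a power of $2$, this is the estimator (9)–(11) of [4].

## 4. The behavior of the energy levels

Let $d_{j,k}=\int\psi_{j,k}(t)X_t\,dt$ and $q_j=\sum_{0\le k<2^{j-1}}\mathbb E[d_{j,k}^2]$.

**Proposition 2.** *Under the hypotheses of Theorem 1, for $\underline J\le j\le J_n+1$,*
$$\mathbb E|\widehat Q_j-q_j|\le C\,2^{-j/2}\big(q_j+2^j/n\big).$$

**4.1. Fractional Brownian motion.** Since $\int\psi=0$, a change of variables gives $\operatorname{Cov}(d_{j,k},d_{j,l})=2^{-j(2H+1)}\gamma(k-l)$, where
$$\gamma(k)=-\frac{\sigma^2\kappa(H)}2\iint\psi(s)\psi(t)\,|k+t-s|^{2H}\,ds\,dt.$$
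For $|k|\ge2S$, expand $|k+t-s|^{2H}$ to order three in $t-s$. The vanishing moments remove the Taylor polynomial. Therefore
$$|\gamma(k)|\le C(1+|k|)^{2H-4},\qquad q_j=\tfrac12\gamma(0)\,2^{-2jH}.\tag{7}$$
As $|u|^{2H}$ is a positive multiple of $\int(1-\cos\lambda u)|\lambda|^{-2H-1}d\lambda$, the number $\gamma(0)$ is a positive multiple of $\int|\widehat\psi(\lambda)|^2|\lambda|^{-2H-1}d\lambda$. By continuity, $C^{-1}\le\gamma(0)\le C$ on $\mathcal D$.

**4.2. Proof of Proposition 2.** Fix $j$ and omit it from the notation. Put $m=2^j\le2\sqrt n$ and $\tau^2=m^{-2H-1}+n^{-1}$. By (7), we must show that $\mathbb E|\widehat Q-q|\le C\sqrt m\,\tau^2$.

Write $\sum_iw_{k,i}Y_i=d_k+b_k+e_k$, where
$$b_k=\int\psi_{j,k}(t)(X_{\lfloor nt\rfloor/n}-X_t)\,dt,\qquad e_k=\sum_iw_{k,i}\,a(X_{i/n})\,\xi_i.$$
The sum $e_k$ is a martingale with predictable bracket $V_k=\sum_iw_{k,i}^2a(X_{i/n})^2$. By Cauchy–Schwarz, $\sum_iw_{k,i}^2\le1/n$. For martingale differences $\Delta_i$, Burkholder's inequality [5, Theorem 2.10] gives $\|\sum\Delta_i\|_4^2\le C\|\sum\Delta_i^2\|_2\le C\sum\|\Delta_i\|_4^2$. Using also $H>1/2$, we get
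$$\|d_k\|_4+\|e_k\|_4\le C\tau,\qquad V_k\le C\tau^2,\qquad\|b_k\|_2\le Cm^{-1/2}n^{-H}\le Cm^{-1/2}\tau.\tag{8}$$
Now $\widehat Q-q$ is the sum over $0\le k<m/2$ of
$$(d_k^2-\mathbb Ed_k^2)+2d_ke_k+(e_k^2-V_k)+b_k(b_k+2d_k+2e_k)+\sum_iw_{k,i}^2\big(a(X_{i/n})^2-\widehat a_k^2\big).$$

*The first three terms.* Each has $L^2$ norm at most $C\tau^2$, by (8). For the first,
$$\operatorname{Cov}(d_k^2,d_l^2)=2\operatorname{Cov}(d_k,d_l)^2\le C\tau^4(1+|k-l|)^{-4}.$$
If $|k-l|>S$, then $e_k$ and $e_l$ involve disjoint ranges of indices $i$. In that case $d_ke_k$ and $d_le_l$ are orthogonal by (3). So are $e_k^2-V_k$ and $e_l^2-V_l$, which are sums of martingale differences over those ranges. Each of the three sums over $k$ thus has $L^2$ norm at most $C\sqrt m\,\tau^2$.

*The last two terms.* It is enough to bound each by $Cm^{-1/2}\tau^2$ in $L^1$. For the fourth, this follows from (8). For the fifth, let $t=k/m$. Whenever $w_{k,i}\ne0$ we have $\|a(X_{i/n})^2-a(X_t)^2\|_1\le Cm^{-H}\le Cm^{-1/2}$. Since $n^{-1/4}\le Cm^{-1/2}$, it remains to check that
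$$\|\widehat a_k^2-a(X_t)^2\|_1\le Cn^{-1/4}.\tag{9}$$
On the window defining $\widehat a^2_k$, write $Y_i=X_t+a(X_t)\xi_i+\rho_i$. Then
$$\|\rho_i\|_2\le C\|X_{i/n}-X_t\|_4\,(1+\|\xi_i\|_4)\le Cn^{-1/4}.$$
Adding the constant $X_t$ does not change an empirical variance, so Cauchy–Schwarz gives $\|\widehat a^2_k-a(X_t)^2\operatorname{var}(\xi)\|_1\le Cn^{-1/4}$. Finally, $\|\operatorname{var}(\xi)-1\|_1\le Cp^{-1/2}$, because $\xi_i$ and $\xi_i^2-1$ are martingale differences bounded in $L^2$. This proves (9). ∎

## 5. Proof of Theorem 1

Put $t_j=2^j/n$, and let $j_0$ be the largest $j\le J_n$ with $q_j\ge3t_j$. By (7) and $H>1/2$, for $n$ large uniformly over $\mathcal D$, this level exists and satisfies $j_0\ge\underline J$ and $2^{-j_0/2}\le Cv_n(H)$. For $0<\delta\le1/50$, consider the event
$$\Omega_\delta=\big\{|\widehat Q_j-q_j|\le\delta(q_j+t_j)\ \text{ for all }j_0\le j\le J_n+1\big\}.$$
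Proposition 2 and Markov's inequality give
$$\mathbb P[\Omega_\delta^c]\le C\delta^{-1}\sum_{j\ge j_0}2^{-j/2}\le Cv_n(H)/\delta.$$

On $\Omega_\delta$ we have $\widehat Q_{j_0}\ge(q_{j_0}-t_{j_0})/2\ge t_{j_0}$. Hence $J\ge j_0$, and
$$t_J\le\widehat Q_J\le(3q_J+t_J)/2.$$
It follows that $t_J\le3q_J$ and $t_{J+1}\le24q_{J+1}$. Thus $|\widehat Q_j/q_j-1|\le25\delta\le1/2$ for $j=J$ and $j=J+1$. Since $q_{J+1}/q_J=2^{-2H}$, we obtain $|\widehat H_n-H|<100\delta$.

Take $\delta=Mv_n(H)/100$. For each $M>0$ and all large $n$,
$$\sup_{\mathcal D}\mathbb P^n_{H,\sigma}\big[|\widehat H_n-H|\ge Mv_n(H)\big]\le C/M.\qquad∎$$

## 6. Proof of Theorems 2 and 3

**6.1. Preliminaries.** Let $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. We use three standard facts; see [7] and [13, Section 2.4].

- (H1) $h$ is a metric, and $|P(A)-Q(A)|\le h(P,Q)$ for every event $A$.
- (H2) $h^2(\bigotimes P_i,\bigotimes Q_i)\le\sum h^2(P_i,Q_i)$.
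- (H3) Applying the same Markov kernel to $P$ and $Q$ does not increase $h$. In particular, $h^2(\int P_z\,d\mu,\int Q_z\,d\mu)\le\int h^2(P_z,Q_z)\,d\mu$ for every probability $\mu$.

If positive densities $p_x$ are $\mathcal C^1$ in $x\in\mathbb R$ and have Fisher information at most $I$, then
$$h^2(p_x,p_{x'})\le I\,(x-x')^2/4.\tag{10}$$
This is Cauchy–Schwarz applied to $\sqrt{p_{x'}}-\sqrt{p_x}=\int_x^{x'}\partial_u\sqrt{p_u}\,du$. For example, $\mathcal N(0,e^{2x})$ has information $2$, so
$$h^2\big(\mathcal N(0,s^2),\mathcal N(0,s'^2)\big)\le\tfrac12\log^2(s'/s).\tag{11}$$

Let $(Z_k)_{k\in\mathbb Z}$ be independent standard Gaussian variables, and set
$$\phi_0(t)=t,\qquad\phi_k(t)=\sin\pi kt,\qquad\phi_{-k}(t)=1-\cos\pi kt\qquad(k\ge1).$$
For a positive sequence $s\in\ell^2(\mathbb Z)$, put $X_t^s=\sum_ks_kZ_k\phi_k(t)$. Let $P_s$ be the law of the data (1) when the signal is $X^s$ and the noise is as in Assumption B.

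**Proposition 3.** *Under Assumptions A(i) and B, for all such $s,s'$ and all real $m\ge1$,*
$$h^2(P_s,P_{s'})\le\sum_{|k|\le m}\log^2\frac{s_k'}{s_k}+Cn\sum_{|k|>m}(s_k'-s_k)^2.$$

*Proof.* Define $u_k=s_k'$ for $|k|\le m$ and $u_k=s_k$ otherwise. The laws $P_s$ and $P_u$ are the images of $\bigotimes_{|k|\le m}\mathcal N(0,s_k^2)$ and $\bigotimes_{|k|\le m}\mathcal N(0,s_k'^2)$ under one Markov kernel, which adds the remaining terms of the series and then the noise. By (H3), (H2) and (11),
$$h^2(P_s,P_u)\le\frac12\sum_{|k|\le m}\log^2\frac{s_k'}{s_k}.$$

Next, given that the signal equals $x$ at time $i/n$, the observation $Y_i$ has density $p_x(y)=a(x)^{-1}e^{-U_{i,n}(z)}$, where $z=(y-x)/a(x)$. Its score is
$$\partial_x\log p_x(y)=\frac{U_{i,n}'(z)\,(1+a'(x)z)-a'(x)}{a(x)}.$$
By (4) and the bounds on $a$, the Fisher information is bounded uniformly in $x,i,n$. Build $X^u$ and $X^{s'}$ from the same variables $Z_k$, and condition on these. Then (H3), (H2), (10) and $|\phi_k|\le2$ give
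$$h^2(P_u,P_{s'})\le C\sum_{i=0}^n\mathbb E\big[(X^{s'}_{i/n}-X^u_{i/n})^2\big]\le Cn\sum_{|k|>m}(s_k'-s_k)^2.$$
The triangle inequality completes the proof. ∎

**6.2. A synthesis of fractional Brownian motion.** Write $\langle k\rangle=\max(1,|k|)$.

**Lemma 1.** *On $[0,1]$, the process $X$ has the law of $X^s$ for a sequence*
$$s_k=s_k(H,\sigma)=\sigma\,\langle k\rangle^{-H-1/2}\,e^{\ell_k(H)},$$
*where $\ell_{-k}=\ell_k$ and $|\ell_k|+|\ell_k'|\le C$ on $[H_-,H_+]$, uniformly in $k$.*

*Proof.* The function $f(t)=|t|^{2H}-Ht^2$ satisfies $f'(0)=f'(1)=0$. For $k\ge1$, three integrations by parts produce no boundary terms and give
$$c_k:=-\int_0^1f(t)\cos(\pi kt)\,dt=\frac{2H(2H-1)(2-2H)}{(\pi k)^{2H+1}}\,I_k(H),\tag{12}$$
where $I_k(H)=\int_0^{\pi k}u^{2H-3}\sin u\,du$. Since $u^{2H-3}$ is strictly decreasing, the $I_k$ are partial sums of an alternating series whose terms strictly decrease in absolute value. Thus $0<I_2\le I_k\le I_1$. Moreover,
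$$|I_k'(H)|\le2\int_0^\infty u^{2H-3}\,|\log u|\,|\sin u|\,du\le C.$$
So $\log I_k$ and its derivative are bounded on $[H_-,H_+]$, uniformly in $k$. The sequence defined by $s_0^2=\sigma^2\kappa(H)H$ and $s_{\pm k}^2=\sigma^2\kappa(H)c_k$ therefore has the stated form.

The Fourier series of $f$ on $[-1,1]$ converges absolutely and $f(0)=0$, so $f(t)=2\sum_{k\ge1}c_k(1-\cos\pi kt)$. For $t,t'\in[0,1]$ this gives
$$\mathbb E[(X^s_t-X^s_{t'})^2]=s_0^2(t-t')^2+2\sum_{k\ge1}s_k^2\big(1-\cos\pi k(t-t')\big)=\sigma^2\kappa(H)|t-t'|^{2H}.$$
As $X^s$ is centered Gaussian with $X_0^s=0$, the lemma follows. ∎

**6.3. Proof of Theorems 2 and 3, completion.** Fix an interior point $(H_0,\sigma_0)$ of $\mathcal D$ and $\delta\in(0,1]$. Set
$$m=n^{1/(2H_0+1)},\qquad\varepsilon=\delta m^{-1/2}=\delta v_n(H_0),\qquad H_1=H_0+\varepsilon,\qquad\sigma_1=\sigma_0m^\varepsilon.$$
Since $\varepsilon\log n\to0$, for large $n$ we have $(H_1,\sigma_1)\in\mathcal D$ and $v_n(H_1)\le2v_n(H_0)$. Let $s=s(H_0,\sigma_0)$ and $s'=s(H_1,\sigma_1)$. By Lemma 1, the two laws of the data are $P_s$ and $P_{s'}$, and
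$$\Big|\log\frac{s_k'}{s_k}-\varepsilon\log\frac m{\langle k\rangle}\Big|\le C\varepsilon.$$
For $|k|>m$ this gives $s_k'\le Cs_k$, hence $|s_k'-s_k|\le C\varepsilon s_k(1+\log(|k|/m))$. Proposition 3 and comparison with integrals now yield
$$\begin{aligned}h^2(P_s,P_{s'})&\le C\varepsilon^2\Big[\sum_{1\le k\le m}\Big(1+\log\frac mk\Big)^2+n\sum_{k>m}k^{-2H_0-1}\Big(1+\log\frac km\Big)^2\Big]\\&\le C\varepsilon^2\big(m+nm^{-2H_0}\big)\le C\delta^2.\end{aligned}$$
Choose $\delta$ so that the last bound is at most $1/4$.

For any estimator $\widehat H$, the events $A_i=\{|\widehat H-H_i|<\delta v_n(H_i)/3\}$, $i=0,1$, are disjoint. By (H1),
$$P_s(A_0^c)+P_{s'}(A_1^c)\ge1-h(P_s,P_{s'})\ge\tfrac12.\tag{13}$$
This proves Theorem 2. For Theorem 3, note that
$$\sigma_1-\sigma_0\ge\sigma_0\varepsilon\log m\ge\tfrac13\sigma_0\delta\,v_n(H_0)\log n.$$
So (13) also applies to the disjoint events $A_i=\{|\widehat\sigma-\sigma_i|<\sigma_0\delta\,v_n(H_i)(\log n)/9\}$. ∎

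**Remark.** Theorems 2 and 3 remain true for any $[H_-,H_+]\subset(0,1)$, because Lemma 1 does. Indeed, (12) can be written
$$c_k=\frac{2H}{(\pi k)^{2H+1}}\Big\{\pi^{2H}\int_0^1(t^{2H-1}-t)\sin\pi t\,dt+(2H-1)(2-2H)\int_\pi^{\pi k}u^{2H-3}\sin u\,du\Big\},$$
and this identity extends to $0<H<1$ by analyticity. The expression in braces lies between its values at $k=1$ and $k=2$. These are still positive for $H\le1/2$, since the first term is positive and the second is then nonnegative. Its derivative in $H$ is locally bounded, uniformly in $k$.

## 7. Proof of Proposition 1

We correlate the noise with the future of the signal so as to imitate a change in $H$. Fix an interior point $(H,\sigma)$ of $\mathcal D$ with $H<3/4$, and take $a\equiv1$. At every other parameter value, and for small $n$, let the noise be i.i.d. standard Gaussian and independent of $X$. The notation $P_s$ refers to this independent noise.

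**7.1. The law to be imitated.** Put
$$m=n^{2/5},\qquad\varepsilon=n^{-1/5}(\log n)^{-2},\qquad b=n^{-1/5}m^{-2H},\qquad\eta=bn^H=n^{(H-1)/5}\to0.$$
Let $s=s(H,\sigma)$ and $s'=s(H+\varepsilon,\sigma)$. By Lemma 1,
$$|\log(s_k'/s_k)|\le Cn^{-1/5}/\log n\qquad(|k|\le n).\tag{14}$$
Set $u_k=s_k'$ for $m<|k|\le n$ and $u_k=s_k$ otherwise. Proposition 3 gives
$$h^2(P_u,P_{s'})\le C(\log n)^{-2}+Cn^{1-2H}\to0.$$

We shall construct a noise at $(H,\sigma)$ that satisfies Assumption A and for which the law $P^*$ of the data obeys $h(P^*,P_u)\to0$. This is enough. Indeed, $H<3/4$ implies that $v_n(H)$ and $v_n(H+\varepsilon)$ are $o(\varepsilon)$. As in (13), for every $M$, any estimator then has a normalized error of at least $M$ with probability at least $1/2-o(1)$ at one of the two parameter values.

**7.2. Construction of the noise.** For $2$-periodic $f$, write $\widehat f(k)=\frac12\int_{-1}^1f(t)e^{-\mathrm i\pi kt}dt$. Let $\chi$ be the continuous $2$-periodic function equal to $0$ on $[-1,0]$, equal to $1$ on $[1/n,1-1/n]$, and linear on the two remaining intervals. Define
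$$r(t)=\sum_{m<k\le n}(u_k^2-s_k^2)\cos\pi kt,\qquad g=r\chi.$$
By (14), $|r(0)|\le Cb$ and $|\widehat r(k)|\le Cb/(|k|\log n)$ for $0<|k|\le n$; the other coefficients of $r$ vanish. Integration by parts gives $|\widehat\chi(k)|\le C\min(\langle k\rangle^{-1},n\langle k\rangle^{-2})$. Convolving these bounds, separately for $k\le2n$ and $k>2n$, we find
$$|\widehat g(k)|\le Cb\min(k^{-1},nk^{-2})\qquad(k\ge1).\tag{15}$$

For $0\le l\le n$, the function $g_l(t)=g(t-l/n)$ vanishes on $[0,l/n]$. Since $g_l(0)=0$, its Fourier series can be written $g_l=\sum_{k\ne0}g_{l,k}\phi_k$. Realize $X$ as $X^s$ and put $\zeta_l=\sum_{k\ne0}g_{l,k}Z_k/s_k$. For $x\in\mathbb R^{n+1}$,
$$\operatorname{Var}\Big(\sum_lx_l\zeta_l\Big)=4\sum_{k\ge1}\frac{|\widehat g(k)|^2}{s_k^2}\Big|\sum_lx_le^{-\mathrm i\pi kl/n}\Big|^2.$$
Consider a block $2n\nu<k\le2n(\nu+1)$, with $\nu\ge0$ an integer. On it the last factor sums to $2n|x|^2$, while (15) bounds the ratio by $Cb^2n^{2H-1}(1+\nu)^{2H-3}$. Summing over $\nu$ shows that the $\zeta_l$ are well defined and that
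$$\operatorname{Cov}(\zeta)\le C\eta^2\,\mathrm{Id}.\tag{16}$$

For large $n$, let $\xi=\zeta+\zeta'$, where $\zeta'$ is centered Gaussian with covariance $\mathrm{Id}-\operatorname{Cov}(\zeta)$ and independent of $(Z_k)$. Then $(X,\xi)$ is jointly Gaussian, the $\xi_l$ are i.i.d. standard Gaussian, and $\mathbb E[X_t\xi_l]=g_l(t)$. Let $\mathcal F_t^n$ be generated by the path of $X$ up to time $t$ and the $\xi_i$ with $i+1\le nt$. Since $g_l=0$ on $[0,l/n]$, the variable $\xi_l$ is independent of $\mathcal F_{l/n}^n$. So Assumption A holds.

**7.3. Comparison of the covariances.** Let $\Sigma$ be the covariance matrix of $(X_{i/n})_{0\le i\le n}$. The laws $P^*$ and $P_u$ are centered Gaussian, with covariances $\Gamma^*=\Sigma+\mathrm{Id}+G$ and $\Gamma=\Sigma+\mathrm{Id}+D$, where
$$G_{il}=g\big(\tfrac{i-l}n\big)+g\big(\tfrac{l-i}n\big),\qquad D_{il}=r\big(\tfrac{i-l}n\big)-r\big(\tfrac in\big)-r\big(\tfrac ln\big)+r(0).$$
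By (16) and Cauchy–Schwarz, $|x^\top Gx|\le C\eta\,x^\top(\Sigma+\mathrm{Id})x$. By (14),
$$|x^\top Dx|\le\max_k|u_k^2/s_k^2-1|\;x^\top\Sigma x=o(1)\,x^\top\Sigma x.$$
Hence $K=\Gamma^{-1/2}(\Gamma-\Gamma^*)\Gamma^{-1/2}$ tends to $0$ in operator norm.

Moreover, $G_{il}=r((i-l)/n)$ when $0<|i-l|<n$, and $G_{il}=0$ otherwise. Thus $\Gamma-\Gamma^*-r(0)\,\mathrm{Id}$ has rank at most four: two from the corner entries and two from the last three terms of $D$. So $K-r(0)\Gamma^{-1}$ also has rank at most four. As $\Gamma\ge\mathrm{Id}$ and $\sqrt n\,|r(0)|\le C\eta$, the Hilbert–Schmidt norm satisfies
$$\|K\|_{\mathrm{HS}}\le\sqrt{n+1}\,|r(0)|+2\big(\|K\|_{\mathrm{op}}+|r(0)|\big)\to0.$$
Let $\mu_i$ be the eigenvalues of $K$. Diagonalizing the two covariances simultaneously and applying (H2) and (11), we conclude that
$$h^2(P^*,P_u)\le\frac18\sum_i\log^2(1-\mu_i)\to0.\qquad∎$$
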